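\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The lower envelope of Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normalise the Jacobi polynomials by $R_n^{(\alpha,\beta)}(1)=1$, set $\xi_0=-1$, and denote by $\xi_n$ the largest zero of $R_n^{(\alpha+1,\beta)}$. For $\alpha+\beta\ge0$, we show that
\[
R_k^{(\alpha,\beta)}(x)=\min_{n\ge0}R_n^{(\alpha,\beta)}(x),\quad \xi_{k-1}\le x\le\xi_k,
\]
holds for all $k\ge1$ if and only if $\beta\le\alpha$ and $(\alpha+8)(\beta+1)\ge4-\alpha^2$. The case $\alpha=\beta$ is a theorem of Castillo and Sadigova. The two conditions are necessary for all $\alpha,\beta>-1$, so only a bounded region of parameters is left. There we prove that finitely many degrees decide the question, and we show that the formula fails for the real projective plane.
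\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$ and $R_n^{(\alpha,\beta)}=P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1)$, where $P_n^{(\alpha,\beta)}$ is the Jacobi polynomial. Our subject is the least value of $R_n^{(\alpha,\beta)}(x)$ as the degree varies. For $\alpha=\beta$, this number gives the theta function of a distance graph on a sphere \cite[Theorem~6.2]{BNOV}. Unequal parameters arise in the corresponding bounds on projective spaces \cite{OV}.

Set $\xi_0=-1$ and, for $n\ge1$, denote by $\xi_n$ the largest zero of $R_n^{(\alpha+1,\beta)}$. These points increase to $1$. We say that the \emph{envelope formula} holds for $(\alpha,\beta)$ if
\begin{equation}\label{eq:envelope}
R_k^{(\alpha,\beta)}(x)=\min_{n\ge0}R_n^{(\alpha,\beta)}(x)
\quad\text{for all } k\ge1 \text{ and } x\in[\xi_{k-1},\xi_k].
\end{equation}
De Oliveira Filho asked whether this is so for $\alpha=\beta\ge0$ \cite[Section~3.5d]{OF}; see also \cite{Koo}. It was known at one point of each interval \cite[Proposition~7.1]{BNOV}, \cite[Theorem~3.8]{OF}, and Castillo and Sadigova recently proved it in full \cite[Theorem~1.1]{CS}. We pass from their half-line to the whole range $\alpha+\beta\ge0$, where a new obstruction appears.

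\begin{theorem}\label{thm:main}
If the envelope formula holds for $(\alpha,\beta)$, then
\begin{equation}\label{eq:conditions}
\beta\le\alpha\quad\text{and}\quad(\alpha+8)(\beta+1)\ge4-\alpha^2.
\end{equation}
Conversely, if $\alpha+\beta\ge0$ and \eqref{eq:conditions} is satisfied, then the envelope formula holds.
\end{theorem}

For $\alpha+\beta\ge0$, the second condition is automatic when $\beta\ge-1/2$ or $\alpha\ge2$. The theorem thus covers the spherical functions of every compact symmetric space of rank one and dimension at least two, except the real projective plane. For that space, $(\alpha,\beta)=(0,-1/2)$, and the formula is false. When $\alpha\ge|\beta|$ and the second condition is violated, \eqref{eq:envelope} remains true for all $k\ge3$, by Proposition~\ref{prop:later}.

Theorem~\ref{thm:main} decides every pair $(\alpha,\beta)$ outside a curvilinear triangle with vertices $(-1/2,-1/2)$, $(0,0)$, and $(4/7,-4/7)$. We do not obtain an explicit classification in this triangle. We do show that the formula fails for $\alpha=\beta<0$, so that the range in \cite{CS} is optimal on the diagonal, and that a fixed finite set of degrees decides the formula for all parameters.

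Two ideas are taken from \cite{CS}: the reduction to solutions of the recurrence with two equal consecutive values, and the description of a recurrence step as a contraction followed by a rotation, with its decreasing energy. The connection formula and the integral representation of that paper are not used. Instead, we split each Jacobi step into two half steps, by the classical passage to generalised Gegenbauer polynomials. We also use Sonin's method \cite[Sections~7.31 and~7.32]{Sz} and an inequality of Chow, Gatteschi, and Wong \cite{CGW}.

Section~\ref{sec:half} introduces the half steps, and Section~\ref{sec:bound} gives two tests for the auxiliary solutions. Section~\ref{sec:later} combines them with a bound for the largest zero. The proof is completed in Section~\ref{sec:first}, with degrees four and five deferred to Appendix~\ref{app:low}. Section~\ref{sec:remaining} concerns the triangle. Decimal bounds are values of explicit expressions, rounded in the safe direction.

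\section{Half steps and auxiliary solutions}\label{sec:half}

We use the parameters
\[
a=\alpha+1,\quad b=\beta+1,\quad \sigma=a+b,\quad s=\sigma-1,\quad d=a-b,
\]
and $\Delta=a^2+(b-2)a+7b-3$. Then \eqref{eq:conditions} reads $d\ge0$ and $\Delta\ge0$, while $\alpha+\beta\ge0$ reads $\sigma\ge2$. For $-1<x<1$, write
\[
x=\cos2\phi,\quad 0<\phi<\pi/2,\quad t=\sin^2\phi,\quad y=\cos^2\phi,\quad T=t/y.
\]
Inequalities at $x=-1$ will follow by continuity. Let
\[
U_n=R_n^{(\alpha,\beta)}={}_2F_1(-n,n+s;a;t),
\]
and put $V_n=R_n^{(\alpha,\beta+1)}$, $Q_n=R_n^{(\alpha+1,\beta)}$, and $S_n=R_n^{(\alpha+1,\beta+1)}$. From \cite[(18.9.5), (18.9.6)]{DLMF} and Jacobi symmetry,
\begin{align}
(2n+s)U_n&=(n+s)V_n+nV_{n-1},\label{eq:c1}\\
(2n+\sigma)yV_n&=(n+a)U_{n+1}+(n+b)U_n,\label{eq:c2}\\
(2n+\sigma)tQ_n&=a(U_n-U_{n+1}).\label{eq:c3}
\end{align}
Let $\eta_1=-1$, and let $\eta_k$ be the largest zero of $S_{k-1}$ for $k\ge2$. Relation \eqref{eq:c1} with $\alpha+1$ in place of $\alpha$, together with interlacing, gives $\eta_k<\xi_k<\eta_{k+1}$ and
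\begin{equation}\label{eq:signs}
S_{k-1}\ge0\ge Q_k\ \text{ on }[\eta_k,\xi_k],\qquad
Q_k\ge0\ge S_k\ \text{ on }[\xi_k,\eta_{k+1}].
\end{equation}

\subsection{The half-step recurrence}

Put $\rho_{2n}=n/(n+s)$ and $\rho_{2n+1}=(n+b)/(n+a)$. By a \emph{solution} we mean a sequence satisfying
\[
(1+\rho_m)\cos\phi\;Y_m=Y_{m+1}+\rho_mY_{m-1},\quad m\ge1.
\]
With $Z_m=(Y_m\cos\phi-Y_{m-1})/\sin\phi$, this becomes
\begin{equation}\label{eq:rotation}
\begin{pmatrix}Y_{m+1}\\Z_{m+1}\end{pmatrix}
=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix}
\begin{pmatrix}Y_m\\\rho_mZ_m\end{pmatrix}.
\end{equation}
The energy $E_m=Y_m^2+\rho_m^2Z_m^2$ therefore satisfies
\begin{equation}\label{eq:energy}
E_{m-1}=Y_m^2+Z_m^2,\qquad E_{m-1}-E_m=(1-\rho_m^2)Z_m^2.
\end{equation}
In all estimates we assume $s>0$ and $d\ge0$. Then $0<\rho_m\le1$, and so $Y_j^2\le E_m$ for $j\ge m$.

By \eqref{eq:c1} and \eqref{eq:c2}, $Y_{2n}=U_n$ and $Y_{2n+1}=V_n\cos\phi$ define a solution, which we call \emph{principal}. Using \eqref{eq:c3} for both $\beta$ and $\beta+1$, we find that it has
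\begin{equation}\label{eq:Z}
Z_{2n}=-\frac{n+s}{a}\sqrt{ty}\,S_{n-1},\qquad Z_{2n+1}=-\frac{n+a}{a}\sqrt t\,Q_n.
\end{equation}
Its energy satisfies
\begin{equation}\label{eq:losses}
\begin{aligned}
a^2E_{2n}&=a^2U_n^2+n^2tyS_{n-1}^2,\\
a^2(E_{2n-1}-E_{2n})&=s(2n+s)tyS_{n-1}^2,\\
a^2(E_{2n}-E_{2n+1})&=d(2n+\sigma)tQ_n^2.
\end{aligned}
\end{equation}

\subsection{Reduction to one auxiliary solution}

For $i\ge1$, the $i$th \emph{auxiliary solution} is the one with $Y_{2i}=Y_{2i+2}=1$. It has $Y_{2i+1}=1/\cos\phi$ and $Z_{2i+1}=0$. We write $W_n^{(i)}$ for its term $Y_{2n}$. The next lemma is a variant of \cite[Lemma~2.1]{CS}.

\begin{lemma}\label{lem:reduction}
Let $x\in[\eta_i,\eta_{i+1}]$ with $x>-1$, and choose $k\in\{i,i+1\}$ with $x\in[\xi_{k-1},\xi_k]$. Then $U_k<0$. Moreover, $U_n\ge U_k$ for $n\le k$, and for every $n>k$ such that $W_n^{(i)}\le1$.
\end{lemma}

\begin{proof}
The case $n\le k$ follows from \eqref{eq:c3}. Let $X$ be the solution with $Y_{2k}=1$ and $Z_{2k}=0$. Its terms are at most $1$ from index $2k$ on, since $E_{2k}=1$.

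Suppose that $k=i$. The auxiliary solution has $Z_{2k}>0$ and $Z_{2i+1}=0$, while $X$ has $Z_{2k}=0$ and $Z_{2i+1}<0$. By \eqref{eq:signs} and \eqref{eq:Z}, the principal solution has $Z_{2k}\le0\le Z_{2i+1}$. For $k=i+1$, all these signs are reversed. In either case,
\[
U_n=-c_1W_n^{(i)}-c_2X_{2n}
\]
with $c_1,c_2\ge0$, not both zero. Since $U_k=-c_1-c_2$, the lemma follows.
\end{proof}

\section{Upper bounds for the auxiliary solutions}\label{sec:bound}

Fix $i\ge1$ and set
\[
J=i+1,\quad q=\frac{J}{2J+s},\quad \varepsilon=1-\rho_{2J+1}=\frac d{J+a},\quad \delta=1-\rho_{2J+2}^2.
\]
In this section, $Y_m$, $Z_m$, and $E_m$ refer to the $i$th auxiliary solution. Thus $E_{2J-1}=1+T$. The first test uses three half steps.

\begin{lemma}\label{lem:three}
Let $G(y)=y\varepsilon(2-\varepsilon)+\delta\bigl(y(2-\varepsilon)-q\bigr)^2$. If $G(y)\ge q^2$, then $E_{2J+2}\le1$, and hence $W_n^{(i)}\le1$ for all $n\ge i$. This is the case if $1+T$ is at most one of
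\[
\Psi(\varepsilon)=\frac{\varepsilon(2-\varepsilon)}{q^2},\qquad
\Phi(\varepsilon)=\frac{(2-\varepsilon)(\varepsilon+2q\omega)}{2q^2(1+\omega)},
\]
where $\omega$ is any number in $(0,\sqrt\delta\,]$.
\end{lemma}

\begin{proof}
Since $\rho_{2J}=q/(1-q)$, relation \eqref{eq:rotation} gives
\[
Z_{2J}=-\tan\phi,\quad Z_{2J+1}=-\frac{\sin\phi}{1-q},\quad
Z_{2J+2}=-\tan\phi\,\frac{y(2-\varepsilon)-q}{1-q}.
\]
By \eqref{eq:energy}, $E_{2J+2}-1=T(q^2-G(y))/(1-q)^2$. Recall that $1/y=1+T$. The condition with $\Psi$ comes from dropping the square in $G$. The one with $\Phi$ comes from $\delta v^2\ge2q\omega v-q^2$, with $v=y(2-\varepsilon)-q$.
\end{proof}

For small angles, we use the energy lost when the solution first changes sign.

\begin{lemma}\label{lem:crossing}
Let $T<1$ and $L=J+\frac12+\frac{\pi}{4\phi}$. If
$1-(1+s/L)^{-2}\ge T(1+T)$, then $W_n^{(i)}\le1$ for all $n\ge i$.
\end{lemma}

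\begin{proof}
We start from $Y_{2J}=1$ and $Z_{2J}<0$. Suppose that $Y_m=\cos\psi$ with $0\le\psi<\pi/2$, that $Z_m<0$, and that $E_m>1$. Then \eqref{eq:rotation} gives $Y_{m+1}\le\cos(\psi+\phi)$ and $Z_{m+1}<0$. If $E_m\le1$ occurs while the solution is still positive, we are done. Otherwise the solution decreases until a first index $m\le2L$ with $Y_m\le0$, and $E_{m-1}>1$.

The vectors $(Y_{m-1},\rho_{m-1}Z_{m-1})$ and $(Y_m,Z_m)$ have length greater than $1$. They differ by a rotation through $\phi$ and lie on opposite sides of the negative $Z$-axis. Hence $Z_{m-1}^2$ and $Z_m^2$ are both at least $y$. Let $l$ be the even one of $m-1$ and $m$. Then $\rho_l\le(1+s/L)^{-1}$, so
\[
E_l\le1+T-(1-\rho_l^2)y\le1.\qedhere
\]
\end{proof}

\section{The largest zero and the later intervals}\label{sec:later}

We need the first Euler--Rayleigh bound; see \cite{Nik} for the method and sharper versions. Let $i\ge2$, and let $p_1$ and $p_2$ be the first two power sums of the reciprocals of the zeros in $t$ of
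$S_{i-1}={}_2F_1(1-i,i+\sigma;a+1;t)$. The smallest zero is at most
\[
\frac{p_1}{p_2}=\frac{(a+1)(a+2)}{(i-1)(i+\sigma)+(a+1)(\sigma+2)}.
\]
Consequently, for $x\ge\eta_i$ and $J=i+1$,
\begin{equation}\label{eq:zero}
T\le T_*=\frac{(a+1)(a+2)}{(J+a-1)(J+b-2)}\le\frac{(s+2)(s+3)}{(J+s)(J-2)}.
\end{equation}
The last step holds because $T_*$ increases with $a$ when $\sigma$ is fixed.

\begin{proposition}\label{prop:later}
If $\sigma\ge2$ and $d\ge0$, then the equality in \eqref{eq:envelope} holds whenever $\eta_2\le x<1$.
\end{proposition}

\begin{proof}
Let $x\in[\eta_i,\eta_{i+1}]$. Suppose first that $J\ge4$, and put $\tau=s/J$, so that $1/q=2+\tau$. Note that $J\ge1/\tau$, and that the last bound in \eqref{eq:zero} decreases with $J$ when $\tau$ is fixed. By Lemma~\ref{lem:reduction}, it suffices to verify one of the two tests.

\smallskip\noindent\emph{The case $\tau\le1/12$.}
Here $T\le12\tau^2/((1+\tau)(1-2\tau))$, so $\sqrt T\le3.65\tau<0.305$ and $\phi\ge0.96\sqrt T$. It follows that $L/s\le5/\sqrt T$. Using $1-(1+u)^{-2}\ge2u-3u^2$, we obtain
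\[
1-(1+s/L)^{-2}\ge0.36\sqrt T\ge T(1+T).
\]
Thus Lemma~\ref{lem:crossing} applies.

\smallskip\noindent\emph{The case $\varepsilon\ge1/4$.}
Replacing $J$ by $4$ in \eqref{eq:zero}, with $\tau$ fixed, gives
\[
\Psi(\varepsilon)-1-T\ge\frac{7(2+\tau)^2}{16}-1-\frac{(4\tau+2)(4\tau+3)}{8(1+\tau)}
=\frac{7\tau^3+3\tau^2}{16(1+\tau)}>0.
\]

\smallskip\noindent\emph{The case $\tau\ge1/12$ and $\varepsilon\le1/4$.}
Fix $J$ and $\sigma$. Then $a=(2J+\sigma)/(2-\varepsilon)-J$ is convex and increasing in $\varepsilon$. The factors $(a+1)(a+2)/(J+a-1)$ and $1/(J+\sigma-a-2)$ of $T_*$ are convex and increasing in $a$. Hence $T_*$ is convex in $\varepsilon$ on $[0,1/4]$, whereas $\Phi$ is concave. We need only compare them at the endpoints, where
\[
T_*(0)=\frac{(s+3)(s+5)}{(2J+s-1)(2J+s-3)},\quad
T_*(\tfrac14)=\frac{(J+4s+11)(J+4s+18)}{(8J+4s-3)(6J+3s-11)}.
\]
With $s=\tau J$, both expressions increase with $\tau$ and decrease with $J$. If $\tau\in[\tau_-,\tau_+)$ and $J\ge J_0$, we may therefore bound them at $(\tau_+,J_0)$. We also have
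\[
q\le\frac1{2+\tau_-},\qquad \delta\ge1-\Bigl(1+\frac{\tau_-J_0}{J_0+1}\Bigr)^{-2},
\]
and $\Phi$ decreases with $q$. The table lists the resulting lower bounds for $\Phi$ and upper bounds for $1+T_*$. In the first two rows, $J_0$ comes from $J>1/\tau_+$.
\[
\begin{array}{c|c|c|cc|cc}
[\tau_-,\tau_+)&J_0&\omega&\Phi(0)&1+T_*(0)&\Phi(\frac14)&1+T_*(\frac14)\\ \hline
{[1/12,1/7)}&8&0.364&1.1119&1.1115&1.66&1.28\\
{[1/7,1/4)}&5&0.445&1.319&1.315&1.84&1.62\\
{[1/4,1/2)}&4&0.55&1.59&1.56&2.11&1.99\\
{[1/2,\infty)}&4&0.69&2.04&2&2.59&2.34
\end{array}
\]
Lemma~\ref{lem:three} applies in each row. This settles $J\ge4$.

\smallskip\noindent\emph{The case $J=3$, away from $\eta_2$.}
Suppose that $t\le(a+1)/(\sigma+8/3)$. Then
\[
1+T\le M(\varepsilon)=\frac{3\sigma+8}{3b+5},
\]
and $M$ is convex in $\varepsilon$ for fixed $\sigma$. We have $q=3/(\sigma+5)$ and may take $\omega=3/5$. For $\sigma\ge2$,
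\[
\Phi(0)=\frac{\sigma+5}4\ge\frac{6\sigma+16}{3\sigma+10}=M(0),\qquad
\Phi(\tfrac14)\ge\frac{8(\sigma+5)}{25}\ge\frac{7(3\sigma+8)}{9\sigma+26}=M(\tfrac14).
\]
This covers $\varepsilon\le1/4$. Next, $\Psi(\frac14)\ge343/144>7/3>M(\frac14)$. At the other extreme, $b=0$, we have $\varepsilon\ge2/5$ and
$\Psi\ge16(\sigma+5)^2/225\ge(3\sigma+8)/5=M$. Concavity of $\Psi$ covers $\varepsilon\ge1/4$.

\smallskip\noindent\emph{The case $J=3$, near $\eta_2$.}
The remaining points are $t=(a+1)/(u+h)$, where $u=\sigma+2\ge4$ and $0\le h\le2/3$. They lie in $[\eta_2,\xi_2]$, since $Q_2$ is convex and is negative at $h=0$ and at $h=1$. (Its value at $h=1$ is $-b/((\sigma+3)(a+2))$.) Here
\[
S_1=\frac h{u+h},\qquad
-S_2=\frac{1}{(u+h)^2}\Bigl((u+1)\frac{b+2}{a+2}-(1-h)^2\Bigr).
\]
As $(b+2)/(a+2)\ge2/u$, for $h>0$ we get
\[
-\frac{S_2}{S_1}\ge\frac{(1+2/u)/h+2-h}{u+h}\ge\frac{17u+18}{2u(3u+2)}\ge\frac2{\sqrt{u^2-9}}.
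\]
The last inequality is $145u^4+420u^3-2341u^2-5508u-2916\ge0$, which holds for $u\ge4$. Hence $s(s+6)S_2^2\ge4S_1^2$. By \eqref{eq:losses}, the principal solution has $E_6\le U_2^2$. Thus $|U_n|\le-U_2$ for $n\ge3$.
\end{proof}

\section{The first two intervals and completion}\label{sec:first}

It remains to consider $[-1,\eta_2]$. In this section $\sigma\ge2$ and $d\ge0$, primes on polynomials and on $H_n$ denote derivatives in $y$, and
\[
\Sigma=\sigma+1,\quad\gamma=a-\tfrac12,\quad\lambda_n=n(n+s),\quad\mu=-\min\{U_1,U_2\}.
\]
The points $\xi_1$ and $\eta_2$ correspond to $y_1=b/\Sigma$ and $y_2=(b+1)/(\Sigma+1)\le1/2$. With $t_j=1-y_j$, we have $t_1=(a+1)/\Sigma$ and
\begin{equation}\label{eq:ratios}
\frac{t_2}{t_1}=\frac{\Sigma}{\Sigma+1},\qquad \frac{y_2}{y_1}=\Bigl(1+\frac1b\Bigr)\frac{\Sigma}{\Sigma+1}.
\end{equation}
Since $-aU_1=b-\sigma y$ and $-aU_2=y+\frac{\Sigma(\Sigma+1)}{a+1}(y-y_1)(y_2-y)$,
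\begin{equation}\label{eq:mu}
a\mu\ge\max\{y,y_1\},\quad 0\le y\le y_2,
\end{equation}
with equality at $y_1$.

Sonin's function is $H_n=U_n^2+tyU_n'^2/\lambda_n$. The Jacobi equation gives
\begin{equation}\label{eq:sonin}
H_n'=\bigl((2a-1)y-(2b-1)t\bigr)U_n'^2/\lambda_n.
\end{equation}
As $U_n'=\lambda_nS_{n-1}/a$, the principal solution has $H_n=Y_{2n}^2+\rho_{2n}Z_{2n}^2\le E_{2n-1}$.

\begin{lemma}\label{lem:largeb}
If $b\ge1/2$, then $U_n\ge-\mu$ for $n\ge6$ and $0\le y\le y_2$.
\end{lemma}

\begin{proof}
Put $y_*=y_1-1/(4\Sigma)$. For $y\le y_*$, the bound $a+1\le\Sigma-1/2$ gives
\[
-S_1=\frac1\Sigma+\frac{(\Sigma+1)(y_1-y)}{a+1}\ge\frac{5\Sigma-1}{\Sigma(4\Sigma-2)}\ge\frac1{\sqrt{\Sigma^2-4}}.
\]
The last step is $9\Sigma^4+6\Sigma^3-103\Sigma^2+40\Sigma-4\ge0$, valid for $\Sigma\ge3$. By \eqref{eq:losses}, $E_4\le U_1^2$, which settles this range. On $[y_*,y_1]$, the function $y^{b-1/2}\mu$ decreases, because
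\begin{equation}\label{eq:decrease}
\frac{b-1/2}{y}\le\Sigma\le\frac{\sigma}{b-\sigma y}.
\end{equation}

\smallskip\noindent\emph{Large parameters.}
Suppose that $\sigma\ge7/2$, or that $\sigma\ge3$ and $y_1\ge1/4$. For $i=1$, the function in Lemma~\ref{lem:three} satisfies
$q^2-G(y_1)=D/((\Sigma+2)^2(a+2)^2)$, where
\[
D=36-(\Sigma^4+2\Sigma^3-15\Sigma^2-12\Sigma+180)y_1+(\Sigma^4-16\Sigma^2+48\Sigma+288)y_1^2.
\]
For fixed $\Sigma$, this is convex in $y_1$, so we check the extreme cases. If $b=a$ and $\sigma\ge3$, then $\sqrt\delta\,(2y_1-q)\ge\frac45(\frac34-\frac13)=\frac13\ge q$, and so $D\le0$. For $y_1=1/4$ and for $b=1/2$, respectively,
\begin{align*}
-16D&=3\Sigma^4+8\Sigma^3-44\Sigma^2-96\Sigma-144>0,&&\Sigma\ge4,\\
-4\Sigma^2D&=2\Sigma^5+3\Sigma^4-30\Sigma^3-152\Sigma^2+312\Sigma-288>0,&&\Sigma\ge9/2.
\end{align*}
Hence $G(y_1)\ge q^2$. Since $G$ is convex and $G(0)<q^2$, we have $G(y)\ge q^2$ for all $y\ge y_1$. Lemmas~\ref{lem:reduction} and~\ref{lem:three} cover $[y_1,y_2]$.

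At $y_1$, the principal solution is $-\mu$ times the first auxiliary one, so $H_n\le E_6\le\mu^2$ there. By \eqref{eq:sonin}, $y^{2b-1}H_n$ increases. With \eqref{eq:decrease}, this gives $H_n\le\mu^2$ on $[y_*,y_1]$.

\smallskip\noindent\emph{The other parameters.}
Now $\sigma\le7/2$, $b\le3/2$, and $1\le a\le3$. Put $N=n+s/2$. The inequality of Chow, Gatteschi, and Wong \cite{CGW} (see also \cite{Gau}) states that, for $a,b\in[1/2,3/2]$ and $c=\max\{a,b\}$,
\[
t^{(2a-1)/4}y^{(2b-1)/4}\,|P_n^{(\alpha,\beta)}(x)|\le\frac{\Gamma(n+c)}{\sqrt\pi\,n!}N^{1/2-c}.
\]
Let $j=\lceil a-3/2\rceil\in\{0,1,2\}$. We claim that, for $n\ge6$,
\begin{equation}\label{eq:bernstein}
|U_n|\le1.02^{\,j}\,\frac{\Gamma(a)}{\sqrt\pi}N^{-\gamma}t^{-(\gamma+j)/2}y^{-(2b-1)/4}.
\end{equation}
For $j=0$, this is the cited inequality. For $j\ge1$, start at $(a-j,b)$. Should the first parameter be the smaller one, normalisation leaves an extra factor. By concavity of $\psi=\Gamma'/\Gamma$, it is at most
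$\exp(\psi(N+\frac12)-\log N)\le e^{1/(4N^2)}<1.007$.
Now raise the first parameter $j$ times with \eqref{eq:c3} and the triangle inequality. In terms of the raised parameters, each step costs $t^{-1/2}$ times the mean of $(1\pm\frac1{2N})^{1-\gamma}$. This mean is below $1.012$, as $1\le\gamma\le5/2$ and $N\ge13/2$. Thus \eqref{eq:bernstein} holds.

On $[y_*,y_2]$, the function $t^{(\gamma+j)/2}y^{(2b-1)/4}\mu$ is least at $y_1$. To the left of $y_1$, this follows from \eqref{eq:decrease}. To the right, use \eqref{eq:mu} and the log-concavity of $t^{(\gamma+j)/2}y^{(2b+3)/4}$. By \eqref{eq:ratios}, the squared ratio of its values at $y_2$ and $y_1$ is
\[
(1+1/b)^{b+3/2}(1+1/\Sigma)^{-\Sigma-j}\ge\tfrac53(1+1/\Sigma)^{-j}>1;
\]
note that $\Sigma\ge4$ when $j=2$. It remains to show that $(1.02/\sqrt{t_1})^j\mathcal A\le1$, where
\[
\mathcal A(a,b)=\frac{\Gamma(a+1)}{\sqrt\pi}N^{-\gamma}t_1^{-\gamma/2}y_1^{-(2b+3)/4},\qquad N=\frac{\sigma+11}2.
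\]
We have
\[
\partial_b\log\mathcal A=\frac12\log\frac\Sigma b-\frac3{4b}-\frac\gamma{2N}
\le\frac12\log\frac{2\Sigma}3-\frac12-\frac\gamma{2N}<0.
\]
Indeed, the first two terms on the right have a negative sum if $\Sigma\le4$. Otherwise their sum is below $0.05$, while $\gamma\ge1$. We may therefore assume that $\sigma=2$ or $b=1/2$. Along $\sigma=2$, the second derivative of $\log\mathcal A$ is
\[
\psi'(a+1)-\frac1{2(a+1)}-\frac3{4(a+1)^2}+\frac{3-2b}{4b^2}>0.
\]
Along $b=1/2$, we have $\partial_a\log\mathcal A\le\frac12+\log(\sqrt{(a+1)\Sigma}/N)<0$ for $a\le3$. Finally,
\[
\mathcal A(1,1)<0.967,\quad\mathcal A(\tfrac32,\tfrac12)<0.759,\quad\mathcal A(\tfrac52,\tfrac12)<0.35.
\]
These numbers bound $\mathcal A$ for $j=0,1,2$, respectively. For $j\ge1$ we have $t_1\ge5/8$, so $1.02/\sqrt{t_1}<1.291$, and the required inequality follows.
\end{proof}

\begin{lemma}\label{lem:smallb}
If $b\le1/2$ and $\Delta\ge0$, then $|U_n|\le\mu$ for $n\ge6$ and $0\le y\le y_2$.
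\end{lemma}

\begin{proof}
For $a\ge1$, $\Delta$ increases with $a$, and it equals $10b(7b-3)/9$ at $a=3-10b/3$. Together with $\sigma\ge2$, this gives
\[
a\ge a_0(b)=\max\{3-10b/3,\ 2-b\}.
\]
Write $\lambda=\lambda_n$, $z=\lambda y$, and
\[
U_n=(-1)^n\frac ba\Pi_nF,\quad \Pi_n=\frac{(b+1)_{n-1}}{(a+1)_{n-1}},\quad F={}_2F_1(-n,n+s;b;y).
\]
By \eqref{eq:mu}, it suffices to prove $b\Pi_n|F|\le\max\{y,y_1\}$.

The function $H=F^2+tyF'^2/\lambda$ is a multiple of $H_n$, and it increases by \eqref{eq:sonin}. The same identity for the parameters $(a+1,b+1)$ shows that $|F'|\le|F'(0)|=\lambda/b$ for $y\le(b+1/2)/\Sigma$. Moreover,
\[
(t^{2\gamma}H)'\le(1-2b)\min\{F'^2/\lambda,\ t^{2\gamma}H/y\}.
\]
Integrate the first bound up to $z=b/2$ and the second beyond it. This gives $t^{2\gamma}H\le(2z/b)^{1-2b}/(2b)$ for $z\ge b/2$, that is,
\begin{equation}\label{eq:B}
\frac{b\Pi_n\sqrt H}{y}\le B(y)=\Pi_n\lambda\,(b/2)^bz^{-1/2-b}t^{-\gamma}.
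\end{equation}

\smallskip\noindent\emph{The range $1/8\le b\le1/2$.}
The function $B$ is log-convex. By \eqref{eq:ratios}, $B(y_2)\le B(y_1)$, since $(1+1/\Sigma)^\sigma<e<(1+1/b)^{b+1/2}$. As $H$ increases, we need only $B(y_1)\le1$. Since $d\ge1$ and $\lambda_{n+1}/\lambda_n\le(1+1/n)^2$, the product $\Pi_n\lambda_n^{1/2-b}$ decreases with $n$. Taking $n=6$ and using $2\lambda_6/\Sigma\le28$, we find
\[
B(y_1)\le\frac{(b+1)_5}{(a+2)_4}\,\frac{28^{1/2-b}}{\sqrt{2b}}\exp\Bigl(b\,\frac{a+1/2}{a+1}\Bigr)
\le\frac{(b+1)_5}{(a_0+2)_4}\,\frac{28^{1/2-b}e^{7b/8}}{\sqrt{2b}},
\]
because the middle expression decreases with $a$ and $a_0\le3$. The last expression is log-convex on $[1/8,3/7]$ and on $[3/7,1/2]$, since $\sum_{j=1}^5j^{-2}<2\le1/(2b^2)$. Its values at $1/8$, $3/7$, and $1/2$ are below $0.963$, $0.954$, and $0.894$.

\smallskip\noindent\emph{The range $b\le1/8$.}
Now $d\ge59/24$, so $\Pi_n\lambda_n$ decreases for $n\ge6$. Put $K(a)=\Pi_6\lambda_6$, a decreasing function of $a$. For $1\le m\le10/3$,
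\[
K(3-mb)\le\frac67\exp\Bigl(b\Bigl[\frac{137}{60}+\sum_{j=4}^8\frac m{j-m/8}-\frac{m-1}8\Bigr]\Bigr).
\]
Hence $K(a)\le\frac67e^{5.2b}$ for $a\ge a_0$, and $K(a)\le\frac67e^{3.2b}$ if $\sigma\ge3$.

Let $z\ge2$ and $y\le y_2$, and put $w=\min\{z/6,9/8\}$. Then $(a+1)y/t\le(\sigma+2)y\le w$, so $t^{-\gamma}\le e^{w\gamma/(a+1)}$. For fixed $w$, the product $K(a)e^{w\gamma/(a+1)}$ decreases with $a$. Evaluating it at $a_0\le3$, we get
\begin{equation}\label{eq:largez}
B(y)\le\tfrac67\,(e^{5.2}b/4)^b\,z^{-1/2}e^{5w/8}\le\tfrac67\cdot1.243\cdot0.871<1.
\end{equation}

Let $z\le2$ and $v=(\lambda-\sigma)y$. The terms of the alternating series for $1-F$ decrease in modulus, so
\[
0\le1-F\le\frac zb\chi(v),\qquad\chi(v)=1-\frac v{2(1+b)}+\frac{v^2}{6(1+b)(2+b)}.
\]
Thus $b\Pi_n|F|\le\max\{b\Pi_n,K(a)y\chi(v)\}$. Here $b\Pi_n\le y_1$, since $\Pi_n\Sigma\le K(a)/6<1$. The function $\chi$ decreases on $[0,2]$, and for $y\ge y_1$ we have $v\ge5b(\sigma+6)/\Sigma$. Therefore
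\[
\chi(v)\le\begin{cases}1-5b+10.6b^2\le e^{-4b},&\sigma\le3,\\[2pt]
1-\frac{20}9b+\frac{25}{12}b^2\le e^{-2b},&\sigma\ge3.\end{cases}
\]
In both cases, $K(a)\chi(v)\le\frac67e^{0.15}<1$. With \eqref{eq:largez}, this covers $[y_1,y_2]$.

Finally, let $y\le y_1$. If $\lambda y_1\le2$, use the fact that $v\chi(v)$ increases. If $\lambda y_1>2$, use \eqref{eq:B} and \eqref{eq:largez} at $y_1$, and the fact that $H$ increases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the envelope formula holds. Since $U_n(-1)=(-1)^n(b)_n/(a)_n$, the inequality $U_3(-1)\ge U_1(-1)$ forces $b\le a$. At $\xi_1$ we have $U_4=W_4^{(1)}U_1$ and $U_1<0$, so identity \eqref{eq:W4} below forces $\Delta\ge0$.

Conversely, let $\sigma\ge2$, $d\ge0$, and $\Delta\ge0$. Proposition~\ref{prop:later} covers $[\eta_2,1)$. On $[-1,\eta_2]$, degrees $n\le3$ are covered by Lemma~\ref{lem:reduction} and \eqref{eq:W4}, degrees $4$ and $5$ by Lemmas~\ref{lem:four} and~\ref{lem:five}, and all higher degrees by Lemmas~\ref{lem:largeb} and~\ref{lem:smallb}.
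\end{proof}

\section{The remaining parameters}\label{sec:remaining}

When $\alpha+\beta<0$, conditions \eqref{eq:conditions} are no longer sufficient.

\begin{proposition}\label{prop:failure}
The envelope formula fails for $\alpha=\beta<0$ and for $(\alpha,\beta)=(0,-1/2)$.
\end{proposition}

\begin{proof}
Let $a=b$. If $\sigma<1$, then $\Delta=(\sigma-1)(\sigma+6)/2<0$. If $\sigma=1$, then $U_n=\cos2n\phi$ and $\xi_1=-1/2$, while $U_4<U_1$ at $2\phi=3\pi/4$. If $1<\sigma<2$, then \eqref{eq:Pt1} gives
\[
P(t_1)=\frac{(\sigma-2)(\sigma-1)(\sigma+2)}{4(\sigma+1)^2(\sigma+7)}<0,
\]
so $U_5<U_1$ at $\xi_1$ by \eqref{eq:W5}. For $(0,-1/2)$, we have $\xi_1=-3/5$, and $U_4-U_1=-55/6144$ at $x=-2/3$.
\end{proof}

\begin{proposition}\label{prop:finite}
There is an integer $N_0$, independent of $\alpha,\beta>-1$, such that the envelope formula holds if and only if $U_n\ge U_k$ on $[\xi_{k-1},\xi_k]$ for all $1\le k,n\le N_0$.
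\end{proposition}

\begin{proof}
Take $N_0\ge4$, so that the finite conditions imply \eqref{eq:conditions}. By Theorem~\ref{thm:main}, we may restrict attention to the set $\mathcal K$ of parameters for which $\sigma\le2$, $d\ge0$, $\Delta\ge0$, and $U_4\ge U_1$ on $[-1,\xi_1]$. This set is compact, as $b\ge1/3$ on it. We have $\Delta\le(\sigma-1)(\sigma+6)/2$, with equality only when $d=0$. The point $a=b=1/2$ is excluded by the preceding proof, so $s$ has a positive lower bound on $\mathcal K$.

For $x\ge\eta_i$, \eqref{eq:zero} gives $T=O(i^{-2})$ and $L=O(T^{-1/2})$, uniformly on $\mathcal K$. Lemma~\ref{lem:crossing} thus applies for all large $i$. Hence there is $k_0$ such that the formula holds on $[\eta_{k_0},1)$ throughout $\mathcal K$.

By \eqref{eq:losses}, the principal solution satisfies
\[
\frac{a^2}t(U_1^2-E_{2m})\ge d(\sigma+2)Q_1^2+y\Bigl(s\sum_{n=2}^m(2n+s)S_{n-1}^2-1\Bigr).
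\]
At $x=-1$, the first term is positive if $d>0$. If $d=0$, then $S_n(-1)^2=1$, and the expression in parentheses is positive for large $m$. By compactness, there are $m$ and $x_0>-1$ with $E_{2m}\le U_1^2$ on $[-1,x_0]$ throughout $\mathcal K$. We may take $x_0<\xi_1$ on $\mathcal K$.

On $[x_0,\eta_{k_0}]$, the function equal to $U_k$ on $[\xi_{k-1},\xi_k]$ is negative and jointly continuous in $(x,a,b)$. Since $a>1/2$, Darboux's formula \cite[Theorem~8.21.8]{Sz} shows that $E_{2n}$ decreases to zero pointwise. By Dini's theorem, the convergence is uniform in $(x,a,b)$. Thus $U_n\ge U_k$ for all $n$ beyond a fixed bound, and the result follows.
\end{proof}

This proof gives no value for $N_0$. By Theorem~\ref{thm:main}, degrees at most four are decisive when $\alpha+\beta\ge0$, and Proposition~\ref{prop:failure} shows that degree five is needed in general. We have not been able to settle the following.

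\begin{question}
Does Proposition~\ref{prop:finite} hold with $N_0=5$?
\end{question}

\appendix
\section{Degrees four and five}\label{app:low}

The terms of even index of any solution obey
\[
A_n(Y_{2n+2}-Y_{2n})=C_n(Y_{2n}-Y_{2n-2})-tY_{2n},
\]
where
\[
A_n=\frac{n+s}{2(2n+s)}\Bigl(1+\frac d{2n+\sigma}\Bigr),\qquad
C_n=\frac n{2(2n+s)}\Bigl(1-\frac d{2n+\sigma-2}\Bigr).
\]
Write $W_n=W_n^{(1)}$, $t_1=(a+1)/(\sigma+1)$, and
\[
p=A_2+C_3=\frac12+\frac{(\sigma-1)(1+d)}{2(\sigma+3)(\sigma+5)},\quad
r=A_4+C_4=\frac12+\frac{d(\sigma-2)}{2(\sigma+6)(\sigma+8)}.
\]
For all $a,b>0$, the recurrence gives
\begin{gather}
W_3=1-\frac t{A_2},\quad
W_4=1+\frac t{A_2A_3}\Bigl(t-t_1-\frac{(\sigma+2)\Delta}{(\sigma+1)(\sigma+3)(\sigma+6)}\Bigr),\label{eq:W4}\\
W_5=1-\frac{tP(t)}{A_2A_3A_4},\quad P(t)=(t-p)(t-r)+A_3(A_2+A_4-t).\label{eq:W5}
\end{gather}
With $h=\sigma-2$ and $\zeta=2t_1-1=(1+d)/(\sigma+1)$,
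\begin{equation}\label{eq:Pt1}
P(t_1)=\frac{(\sigma+2)\bigl[36\zeta(3\zeta-1)+3h(3+2\zeta-\zeta^2)+h^2(1+\zeta)^2\bigr]}{4(\sigma+4)(\sigma+7)(\sigma+8)}.
\end{equation}
In the two lemmas, $\sigma\ge2$ and $d\ge0$.

\begin{lemma}\label{lem:four}
If $\Delta\ge0$, then $U_4\ge\min\{U_1,U_2\}$ on $[-1,\eta_2]$.
\end{lemma}

\begin{proof}
For $t\le t_1$, apply \eqref{eq:W4} and Lemma~\ref{lem:reduction}. For $t\ge t_1$, put
\[
u=\frac{(\sigma+5)t}{a+2},\quad \theta=\frac{(\sigma+5)(a+1)}{(\sigma+3)(a+2)},\quad
\nu=\frac89-\frac{(\sigma+6)(a+2)}{(\sigma+5)(a+3)}.
\]
The hypergeometric series gives
\[
U_4-U_1=\frac{(\sigma+4)t}{a\theta}f(u),\qquad f(u)=3(1-\theta)+\tfrac89(u-\tfrac32)^3-\nu u^3.
\]
We already know that $f\ge0$ at $t=t_1$. If $\nu\le0$, then $f$ increases, and we are done. Let $\nu>0$. From $\sigma\le2a$ we get $\nu\le\frac89-\frac{2a+4}{2a+5}$, so $a<2$ and $\nu\le2/63$. Moreover,
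\[
1-\theta=\frac{1-d}{(\sigma+3)(a+2)},\qquad
\nu=\frac{12-\sigma-\sigma^2/2-d(7+\sigma/2)}{9(\sigma+5)(a+3)}\le\frac{8(1-d)}{9(\sigma+5)(a+3)}.
\]
Hence $\nu\le\frac89\cdot\frac79\cdot\frac45(1-\theta)$. The only local minimum of $f$ has the value
\[
3(1-\theta)-\frac{27\nu}{8(1-\sqrt{9\nu/8}\,)^2}\ge3(1-\theta)-5.14\,\nu>0.
\]
Thus $f\ge0$ for all $t\ge t_1$.
\end{proof}

\begin{lemma}\label{lem:five}
We have $U_5\ge\min\{U_1,U_2\}$ on $[-1,\eta_2]$.
\end{lemma}

\begin{proof}
By \eqref{eq:W5} and Lemma~\ref{lem:reduction}, we may assume that $P(t)<0$. The discriminant
\[
\mathcal D=(p-r)^2+A_3(A_3+2C_3+2C_4-2A_2-2A_4)
\]
of $P$ is then positive. We have $\frac12\le r\le p$ and $A_3\ge(\sigma+2)/(2\sigma+10)$. With $(1+d)^2\le1+(\sigma+2)d$, this gives
\[
\frac{(p-r)^2}{A_3}\le\frac{(\sigma-1)^2(1+d)^2}{2(\sigma+2)(\sigma+3)^2(\sigma+5)}\le\frac1{500}+\frac d{2(\sigma+5)}.
\]
The coefficient of $d$ is at most $1/(2\sigma+10)$ in $A_3$, at most $-1/(\sigma+5)$ in $2C_3-2A_2$, and at most $-1/(\sigma+8)$ in $2C_4-2A_4$. Hence
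\[
0<\frac{\mathcal D}{A_3}\le\frac2{\sigma+3}+\frac3{2(\sigma+5)}+\frac8{\sigma+7}-\frac32+\frac1{500}-\frac d{\sigma+8}.
\]
The sum of the first four terms decreases with $\sigma$. It is $1/315$ at $\sigma=2$ and is below $-0.003$ at $\sigma=2.03$. Therefore $\sigma\le2.03$, $d\le0.06$, and $\sqrt{\mathcal D}<0.04$.

In this range $0.665\le t_1\le0.677$, while the mean of the zeros of $P$ is at most $0.653$. Also $P(t_1)\ge0$. Indeed, $3\zeta-1\ge-h/3$, so the first term in the bracket of \eqref{eq:Pt1} is at least $-4h$, and the second is at least $9h$. Neither zero of $P$ therefore exceeds $t_1$. It follows that $t<t_1$, so $x\in(\xi_1,\eta_2]$, and that
\[
-P(t)\le0.04\,(t_1-t).
\]
The recurrence, started from $U_1$ and $U_2$, gives
\[
A_2A_3A_4\Bigl(\frac{U_5}{U_2}-1\Bigr)=-tP(t)-C_2\Bigl(1-\frac{U_1}{U_2}\Bigr)\bigl[A_3C_4-(t-A_3-C_3)(t-r)\bigr].
\]
Here $C_2\ge0.19$, $A_3C_4\ge0.062$, and $1/2\le t\le0.677$, while $A_3+C_3$ and $r$ lie in $[0.5,0.501]$. The bracket thus exceeds $0.03$. Finally, $0<-aU_2\le y_2\le1/2$ and $Q_1=(t_1-t)/t_1$, so \eqref{eq:c3} gives
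\[
1-\frac{U_1}{U_2}=\frac{(\sigma+2)tQ_1}{-aU_2}\ge8t(t_1-t).
\]
Since $0.04<0.19\cdot8\cdot0.03$, we conclude that $U_5/U_2<1$.
\end{proof}

\end{document}
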